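\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Todd}{T_{\mathrm{odd}}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Suspension splitting of $5$-manifolds]{A Short Proof of the Suspension Splitting of a non-simply-connected $5$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Zhu on the homotopy type of $\Sigma M$, where $M$ is an orientable closed smooth $5$-manifold whose first homology group has no $2$- or $3$-torsion. The splitting is written down as a sum of maps, one for each member of a suitable cohomology basis. The same construction gives their decomposition of $\Sigma^2M$ when $3$-torsion is allowed.
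\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A wedge decomposition of the suspension of a manifold $M$ reduces the computation of any generalized cohomology of $M$ to that of a few small complexes. So and Theriault \cite{ST} obtained such decompositions for $4$-manifolds, and further cases in dimensions $4$ and $6$ were treated in \cite{CS,Huang,Li}. In dimension $5$, Li and Zhu \cite{LZ} determined $\Sigma M$ when $H_1(M)$ has no $2$- or $3$-torsion. Independently, Amelotte, Cutler and So \cite{ACS} treated Poincar\'e duality complexes with torsion-free $H_1$. Both papers assemble $\Sigma M$ along a homology decomposition, and must analyse the attaching maps, including their Whitehead product components, stage by stage.

The aim of this paper is to prove the theorem of Li and Zhu without that analysis, by constructing maps \emph{out of} the suspension.

We first fix the notation. Write $\eta$ for the suspensions of the Hopf map, and $P^{n+1}(G)$ for the Moore space with reduced homology $G$ in degree $n$. For $P^{n+1}(k)=P^{n+1}(\Z/k)=S^n\cup_ke^{n+1}$, let $i$ be the inclusion of $S^n$ and $q$ the pinch map onto $S^{n+1}$. Let $\tilde\eta_r\colon S^5\to P^4(2^r)$ be a map with $q\tilde\eta_r=\eta$. We need the Chang complexes
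\[C^{n+2}_\eta=S^n\cup_\eta e^{n+2},\qquad C^5_r=P^4(2^r)\cup_{i\eta}e^5,\]
and the inclusion $i_P\colon P^4(2^r)\to C^5_r$. The image $\im(\beta_r)$ of the $r$-th Bockstein in mod $2$ cohomology consists of the reductions of the integral classes annihilated by $2^r$.

Let $M$ be a connected orientable closed smooth $5$-manifold. Its homology has the form
\begin{equation}\label{HM}
\begin{tabular}{cccccc}
\toprule
$n$&$1$&$2$&$3$&$4$&$0,5$\\
\midrule
$H_n(M)$&$\Z^l\oplus H$&$\Z^d\oplus T$&$\Z^d\oplus H$&$\Z^l$&$\Z$\\
\bottomrule
\end{tabular}
\end{equation}
with $l,d\geq0$ and $H,T$ finite. Write $T=\Todd\oplus\bigoplus_{j=1}^{t_2}\Z/2^{r_j}$, where $\Todd$ has odd order.

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{thm:main}
Suppose that $H$ has no $2$- or $3$-torsion. There are integers
\[0\leq c_1\leq\min\{l,d\},\qquad 0\leq c_2\leq\min\{l-c_1,t_2\},\]
both zero if and only if $\Sq^2$ vanishes on $H^2(M;\Z/2)$, and a numbering of the $r_j$, for which the following holds. Put $T[c_2]=T/\bigoplus_{j=1}^{c_2}\Z/2^{r_j}$ and
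\begin{multline*}
W=\Big(\bigvee^{l}S^2\Big)\vee\Big(\bigvee^{d-c_1}S^3\Big)\vee\Big(\bigvee^{d}S^4\Big)\vee\Big(\bigvee^{l-c_1-c_2}S^5\Big)\vee P^3(H)\vee P^5(H)\\
\vee\Big(\bigvee^{c_1}C^5_\eta\Big)\vee P^4(T[c_2])\vee\Big(\bigvee_{j=1}^{c_2}C^5_{r_j}\Big).
\end{multline*}
\begin{enumerate}[1.]
\item If $M$ is spin, then $\Sigma M\simeq W\vee S^6$.
\item Let $M$ be non-spin.
\begin{enumerate}[(a)]
\item If $\Sq^2$ vanishes on $\im(\beta_r)\subseteq H^4(\Sigma M;\Z/2)$ for all $r$, then $\Sigma M$ is homotopy equivalent to $W$ with one summand $S^4$ replaced by $C^6_\eta$.
\item Otherwise, let $r$ be least such that $\Sq^2$ does not vanish on $\im(\beta_r)$. Then $r=r_{j_1}$ for some $j_1$, and $\Sigma M$ is homotopy equivalent to $W$ with one summand replaced as follows:
\begin{align*}
P^4(2^{r_{j_1}})&\quad\text{by}\quad P^4(2^{r_{j_1}})\cup_{\tilde\eta_{r_{j_1}}}e^6&&\text{if }j_1>c_2,\\
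C^5_{r_{j_1}}&\quad\text{by}\quad C^5_{r_{j_1}}\cup_{i_P\tilde\eta_{r_{j_1}}}e^6&&\text{if }j_1\leq c_2.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite{LZ} the conditions in (a) and (b) are phrased using sums $u+v$ with $\Sq^2u\neq0$ and $\Sq^2v=0$. These sums are exactly the classes on which $\Sq^2$ is nonzero, so the two formulations agree. We also recover the companion result.

\begin{theorem}[{\cite[Theorem 1.2]{LZ}}]\label{thm:double}
If $H$ is only assumed to have no $2$-torsion, then the equivalences of Theorem \ref{thm:main} hold after one further suspension.
\end{theorem}

The proof rests on three observations. Let $N$ be $M$ with an open disc removed. First, the $2$-connected summands of $W$ agree with Eilenberg--MacLane spaces in the relevant range, up to one $\Sq^2$ obstruction. So maps from $\Sigma N$ to them come from cohomology classes. The maps to the remaining summands come from circles and lens spaces, and are defined on all of $\Sigma M$. Second, the attaching map of the top cell of $\Sigma M$ is a suspension. It therefore distributes over the sum of these maps, and no Whitehead product appears. Third, when $M$ is spin, $N$ itself is a spin null-bordism of the attaching map, which rules out an $\eta^2$ component.

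Thus we need no homology decomposition, Hilton--Milnor theorem, loop space decomposition of Moore spaces, secondary cohomology operation, or classification of Chang complexes. The tools we do use are classical. Lemma \ref{lem:lens}(1) is a case of Holzsager's splitting \cite{Holz}, and we reprove it by the telescope method of \cite[Section 4.I]{Hatcher}, where maps to a wedge are also added as in Lemma \ref{lem:sum}. The changes of basis in Lemma \ref{lem:basis} are the cohomological counterpart of the matrix operations in \cite{LZ,ACS}. The bordism argument is a spin analogue of the stable splitting of the top cell of a framed manifold (cf.\ \cite{Atiyah}).

Section \ref{sec:prelim} shows how to construct and add maps to the summands. In Section \ref{sec:bases} we choose the cohomology basis and examine the top cell. The two theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

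Spaces are based and have the homotopy type of CW-complexes, and maps are identified with their homotopy classes. Coefficients are integral unless indicated, and a bar denotes reduction mod $2$. If the first nonzero reduced homology group of $Z$ is $G=H_n(Z)$, then $\iota\in H^n(Z;G)$ is the fundamental class.

\subsection{Some homotopy theory of the summands}

To treat finite and infinite cyclic groups together, we put
\[(G_r,P_r,C_r)=\begin{cases}(\Z/2^r,\ P^4(2^r),\ C^5_r),&1\leq r<\infty,\\ (\Z,\ S^3,\ C^5_\eta),&r=\infty.\end{cases}\]
Thus $C_r=P_r\cup_{i\eta}e^5$. Its reduced homology is $G_r$ in degree $3$ and $\Z$ in degree $5$. Let $\kappa$ generate $H^5(C_r)$. Comparison with $\Sigma\CP^2\to C_r$ gives $\Sq^2\bar\iota=\bar\kappa$. For finite $r$ we extend $q$ to $C_r\to C_r/S^3=S^4\vee S^5\to S^4$, and for $r=\infty$ we let $q$ be constant. The inclusion $i_P$ is omitted from now on.

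\begin{lemma}\label{lem:groups}
Let $1\leq r\leq\infty$, and let $Z$ be $P_r$ or $C_r$.
\begin{enumerate}
\item For odd $k$, $\pi_4(P^4(k))=\pi_5(P^4(k))=\pi_5(P^5(k))=0$.
\item $\pi_4(C_r)=0$, and some $\zeta\colon S^5\to C_r$ satisfies $\zeta^*\kappa=2\iota$.
\item Let $\alpha\colon S^5\to Z$ be zero on $H_5$. Then, for some $\epsilon\in\{0,1\}$,
\[\alpha=\epsilon\, i\eta^2\ \text{ if }q\alpha=0,\qquad \alpha=\tilde\eta_r+\epsilon\, i\eta^2\ \text{ if }q\alpha\neq0.\]
\item If $i\eta^2\in\pi_5(Z)$ has zero Hurewicz image in the spin bordism group $\widetilde\Omega^{\Spin}_5(Z)$, then $i\eta^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homotopy excision \cite[Proposition 4.28]{Hatcher}, the sequence
\begin{equation}\label{eq:Moore}
\pi_m(S^n)\xrightarrow{\ i\ }\pi_m(P^{n+1}(k))\xrightarrow{\ q\ }\pi_m(S^{n+1})
\end{equation}
is exact for $n\geq3$ and $m\leq5$. By Serre's theorem the middle group is finite, and has odd order if $k$ is odd. For $n\leq m\leq n+2$ the outer groups have no odd torsion, so (1) follows. It also follows that $i\eta$ generates $\pi_4(P_r)$.

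Since $\pi_5(C_r,P_r)\cong H_5(C_r)=\Z$, the pair $(C_r,P_r)$ gives an exact sequence
\[\pi_5(P_r)\to\pi_5(C_r)\to H_5(C_r)\xrightarrow{1\mapsto i\eta}\pi_4(P_r)\to\pi_4(C_r)\to0,\]
whose second map is the Hurewicz map. As $2i\eta=0$, this proves (2). It also reduces (3) to the case $Z=P_r$, which follows from \eqref{eq:Moore} and $\pi_5(S^3)=\{0,\eta^2\}$.

In $C_r$ we have $i\eta^2=0$, so it suffices to prove (4) for $P_r$. The group $\widetilde\Omega_5^{\Spin}(S^3)\cong\Omega_2^{\Spin}\cong\Z/2$ is generated by the torus with its Lie framing \cite{Milnor}, that is, by the image of $\eta^2$. For finite $r$, the kernel of $\widetilde\Omega_5^{\Spin}(S^3)\to\widetilde\Omega_5^{\Spin}(P_r)$ consists of multiples of $2^r$, and so is zero. Hence $i\eta^2$ has nonzero image for every $P_r$.
\end{proof}

\subsection{Basic constructions of maps}

Maps out of a suspension can be added, and the induced homomorphisms in reduced homology and cohomology then add.

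\begin{lemma}\label{lem:realize}
Let $Y$ be the suspension of a CW-complex of dimension at most $4$.
\begin{enumerate}
\item Let $Z$ be $S^4$, $S^5$, $C_r$, or one of $P^4(k)$, $P^5(k)$ with $k$ odd, and let $\iota\in H^n(Z;G)$ be its fundamental class. Every class in $H^n(Y;G)$ is $g^*\iota$ for some $g\colon Y\to Z$.
\item If $x\in H^3(Y;G_r)$ and $z\in H^5(Y)$ satisfy $\Sq^2\bar x=\bar z$, then some $g\colon Y\to C_r$ has $g^*\iota=x$ and $g^*\kappa=z$. If $z=0$, then $g$ can be deformed into $P_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:groups}, $\pi_m(Z)=0$ for $n<m<5$. So $\iota\colon Z\to K(G,n)$ is $5$-connected, and $\dim Y\leq5$.

(2) Choose $g_0\colon Y\to C_r$ with $g_0^*\iota=x$. Then $g_0^*\bar\kappa=\Sq^2\bar x=\bar z$, so $z-g_0^*\kappa=2t^*\iota$ for some $t\colon Y\to S^5$, by (1). Take $g=g_0+\zeta t$. The pair $(C_r,P_r)$ is $4$-connected with $\pi_5(C_r,P_r)=\Z$, so the only obstruction to deforming $g$ into $P_r$ is $g^*\kappa\in H^5(Y)$.
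\end{proof}

\begin{lemma}\label{lem:lens}
Let $X$ be a connected CW-complex of dimension at most $5$, let $k$ be a power of a prime $p$, and let $a\colon H_1(X)\to\Z/k$ be a homomorphism.
\begin{enumerate}
\item If $p\geq5$, then $a$ is induced on $H_2$ by a map $\Sigma X\to P^3(k)$.
\item If $p=3$, then $a$ is induced on $H_3$ by a map $\Sigma^2X\to P^4(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The standard lens space $L=S^5/(\Z/k)$ is the $5$-skeleton of $K(\Z/k,1)$, so $a$ is induced by a map $X\to L$. It therefore suffices to take $X=L$ and to realize one isomorphism $H_1(L)\to\Z/k$.

(1) Let $\psi\colon L\to L$ be induced by $(w_0,w_1,w_2)\mapsto(w_0^2,w_1^2,w_2^2)$, followed by normalization. It has degree $2^n$ on the lens subspace of dimension $2n-1$, whose fundamental class generates $H_{2n-1}(L)$. The reduced homology of $\Sigma L$ consists of $H_2=\Z/k$, $H_4=\Z/k$ and $H_6=\Z$, and $\Sigma\psi$ acts on these groups by $2$, $4$ and $8$. Hence the self-map
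\[(\Sigma\psi-4\cdot\mathrm{id})\circ(\Sigma\psi-8\cdot\mathrm{id})\]
is zero on $H_4$ and $H_6$, and acts on $H_2$ by the unit $12$. Its mapping telescope is simply connected with reduced homology $\Z/k$ in degree $2$, so it is $P^3(k)$. The inclusion of $\Sigma L$ into the telescope is an isomorphism on $H_2$.

(2) The space $L$ is a circle bundle over $\CP^2$ whose Euler class $e$ is $k$ times a generator. Let $D$ be its Thom space and $U$ the Thom class. There is a cofibration
\[\Sigma\CP^2\xrightarrow{\ s\ }\Sigma D\to\Sigma^2L\]
in which $s$ has degree $\pm k$ on $H_3$. Localized at $3$, the first homotopy group of $S^3$ above degree $3$ is $\pi_6=\Z/3$, and it is detected by the Steenrod power $\mathcal P^1$ \cite{Toda}. We have $\dim\Sigma D=7$ and $\mathcal P^1U=U^3=e^2U=0$ mod $3$. So the suspension of $U$ is realized by a map $\Sigma D\to S^3_{(3)}$. Since $P^4(k)$ is $3$-local, composing with $i$ gives $\lambda\colon\Sigma D\to P^4(k)$, surjective on $H_3$. The map $\lambda s$ is null on the bottom cell, and hence null, as $\pi_5(P^4(k))=0$. Thus $\lambda$ extends over $\Sigma^2L$, and the extension is an isomorphism on $H_3$.
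\end{proof}

\begin{lemma}\label{lem:sum}
Let $K$ be connected and let $f\colon S^m\to K$ have mapping cone $X$. Let $g_a\colon\Sigma K\to Z_a$, $0\leq a\leq n$, be maps to simply connected spaces which together induce an isomorphism $\widetilde H_*(\Sigma K)\to\bigoplus_a\widetilde H_*(Z_a)$. If $g_a\circ\Sigma f=0$ for all $a\geq1$, then
\[\Sigma X\simeq(Z_0\cup_{g_0\circ\Sigma f}e^{m+2})\vee Z_1\vee\dots\vee Z_n.\]
\end{lemma}

\begin{proof}
Regard each $g_a$ as a map into $\bigvee_aZ_a$. Then $g=g_0+\dots+g_n$ is a homotopy equivalence by Whitehead's theorem. Precomposition with a suspension is additive, so $g\circ\Sigma f=\sum_ag_a\circ\Sigma f=g_0\circ\Sigma f$. Now take mapping cones.
\end{proof}

\section{A Cohomology Basis of $\Sigma M$}\label{sec:bases}

In this section we assume only that $H$ has odd order. Let $N$ be the complement of an open disc in $M$, and let $f\colon S^4=\partial N\to N$ be the inclusion. Put
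\[Y=\Sigma N,\qquad\phi=\Sigma f,\qquad\text{so that }\Sigma M\simeq Y\cup_\phi e^6.\]
Being compact and connected with nonempty boundary, $N$ has the homotopy type of a complex of dimension at most $4$. So Lemma \ref{lem:realize} applies to $Y$. Since $M$ is orientable, $\phi$ is zero on $H_5$, and we may identify the homology and cohomology of $Y$ and $\Sigma M$ in degrees at most $5$.

Define a homomorphism
\[\omega\colon H^4(Y)\to H^6(\Sigma M;\Z/2)=\Z/2,\qquad\omega(u)=\Sq^2\bar u.\]
Every class in $H^4(Y;\Z/2)$ has an integral lift, because $H^5(Y)\cong\Z^l\oplus H$ has no $2$-torsion. By Wu's formula \cite[Section 11]{MS}, $\Sq^2$ on $H^3(M;\Z/2)$ is multiplication by $w_2(M)$. Hence, by Poincar\'e duality,
\begin{equation}\label{eq:spin}
M\text{ is spin if and only if }\omega=0.
\end{equation}

Put $r_j=\infty$ for $t_2<j\leq t_2+d$. By a \emph{basis} we mean classes
\begin{gather*}
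x_j\in H^3(Y;G_{r_j})\quad(1\leq j\leq t_2+d),\\
u_1,\dots,u_d\in H^4(Y),\qquad z_1,\dots,z_l\in H^5(Y),
\end{gather*}
evaluation on which gives isomorphisms
\[H_3(Y)/\Todd\to\bigoplus_jG_{r_j},\qquad H_4(Y)/H\to\Z^d,\qquad H_5(Y)\to\Z^l.\]
Let $b_j\in H^4(Y)$ be the integral Bockstein of $x_j$, with $b_j=0$ for $j>t_2$. By the universal coefficient theorem, bases exist, the $\bar x_j$ form a basis of $H^3(Y;\Z/2)$, and
\begin{equation}\label{eq:H4}
H^4(Y)=\bigoplus_{a=1}^d\Z\langle u_a\rangle\oplus\bigoplus_{j=1}^{t_2}\Z/2^{r_j}\langle b_j\rangle\oplus(\text{odd torsion}).
\end{equation}

\begin{lemma}\label{lem:basis}
There is a basis with the following properties.
\begin{enumerate}
\item The nonzero members of the family $(\Sq^2\bar x_j)_j$ are linearly independent, and each of them is one of the $\bar z_a$.
\item $\omega$ is nonzero on at most one of $b_1,\dots,b_{t_2},u_1,\dots,u_d$.
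\end{enumerate}
\end{lemma}

\begin{proof}
Start with any basis. For $k\neq j$ and any homomorphism $\chi\colon G_{r_k}\to G_{r_j}$, replacing $x_j$ by $x_j+\chi_*x_k$ gives another basis.

\emph{Step 1.} If $r_k\geq r_j$, we may take $\chi$ to be reduction, which adds $\bar x_k$ to $\bar x_j$. Go through the $x_j$ in order of non-increasing $r_j$. Whenever $\Sq^2\bar x_j$ lies in the span of its predecessors, use these operations to make it zero. The nonzero $\Sq^2\bar x_j$ are now independent.

\emph{Step 2.} Let $J=\{j:\omega(b_j)\neq0\}$. If $J$ is nonempty, choose $k\in J$ with $r_k$ least and, if this is possible for that value of $r_k$, with $\Sq^2\bar x_k=0$. For each other $j\in J$, add $\chi_*x_k$ to $x_j$, where $\chi$ is the injection $1\mapsto2^{r_j-r_k}$. This adds $b_k$ to $b_j$, and so makes $\omega(b_j)=0$.

The class $\Sq^2\bar x_j$ changes only if $r_j=r_k$ and $\Sq^2\bar x_k\neq0$. In that case $\Sq^2\bar x_j\neq0$ by the choice of $k$, and we have added one member of an independent family to another. So the conclusion of Step 1 is preserved.

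\emph{Step 3.} If $J$ is nonempty, add $b_k$ to every $u_a$ with $\omega(u_a)\neq0$. If $J$ is empty and some $u_a$ have $\omega(u_a)\neq0$, add one of them to each of the others. This gives (2).

\emph{Step 4.} Extend the nonzero $\Sq^2\bar x_j$ to a basis of the vector space $H^5(Y;\Z/2)=\Hom(H_5(Y),\Z/2)$. Since $GL_l(\Z)\to GL_l(\Z/2)$ is onto, this basis lifts to classes $z_1,\dots,z_l$ as required.
\end{proof}

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item Every $h\colon Y\to S^4$ satisfies $h\phi=\omega(h^*\iota)\,\eta$.
\item Let $Z$ be $P_r$ or $C_r$, let $g\colon Y\to Z$, and let $b$ be the integral Bockstein of $g^*\iota$, with $b=0$ if $r=\infty$. Then $g$ can be changed, without altering its effect on homology, so that $g\phi=0$ if $\omega(b)=0$, and $g\phi=\tilde\eta_r$ if $\omega(b)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $h$ extends to $\Sigma M\to S^4\cup_{h\phi}e^6$ with degree one on the top cell, and $\Sq^2$ detects $\eta$.

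(2) We have $(qg)^*\iota=\pm b$, so $qg\phi=\omega(b)\eta$ by (1). By Lemma \ref{lem:groups}(3), $g\phi$ differs from the required value by $\epsilon\,i\eta^2$, where $\epsilon\in\{0,1\}$.

Suppose $M$ is non-spin. By \eqref{eq:spin}, Lemma \ref{lem:realize}(1) and part (1), some $h\colon Y\to S^4$ has $h\phi=\eta$. Replace $g$ by $g+\epsilon\,i\eta h$. This does not alter $g_*$, and it adds $\epsilon\,i\eta^2$ to $g\phi$ because $\phi$ is a suspension.

Suppose $M$ is spin. Then $\omega=0$, so $g\phi=\epsilon\,i\eta^2$. The identity map of the spin manifold $N$ is a null-bordism of $f\colon\partial N\to N$. Thus $f$ has zero Hurewicz image in reduced spin bordism, and so do $\phi$ and $g\phi$. Lemma \ref{lem:groups}(4) gives $g\phi=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:double}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a basis as in Lemma \ref{lem:basis}. Among the indices $j$ with $\Sq^2\bar x_j\neq0$, let $c_1$ be the number with $j>t_2$ and $c_2$ the number with $j\leq t_2$. Renumber so that the latter are $1,\dots,c_2$. Then $c_1\leq d$ and $c_2\leq t_2$. Moreover $c_1+c_2$ is the rank of $\Sq^2$ on $H^3(Y;\Z/2)\cong H^2(M;\Z/2)$, and this rank is at most $l$. This proves the assertions about $c_1$ and $c_2$.

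Decompose the homology groups of $Y$ into infinite cyclic groups and cyclic groups of prime power order. We choose five families of maps $g$ out of $Y$, and record $g\phi$ for each.
\begin{enumerate}[(i)]
\item For each cyclic summand of $H_2(Y)=\Z^l\oplus H$, take a map to $S^2$ or $P^3(k)$ inducing the projection onto it. For $\Z$, suspend a map $M\to S^1$; for $\Z/k$, apply Lemma \ref{lem:lens}(1) to $M$. These maps are defined on $\Sigma M$, so $g\phi=0$.
\item For each cyclic summand $\Z/k$ of $\Todd\subseteq H_3(Y)$ or of $H\subseteq H_4(Y)$, take a map to $P^4(k)$ or $P^5(k)$, respectively, inducing the projection onto it. Here $g\phi=0$ by Lemma \ref{lem:groups}(1).
\item For each $u_a$, take a map to $S^4$ realizing it. By Lemma \ref{lem:top}(1), $g\phi=\omega(u_a)\eta$.
\item For each $x_j$ with $\Sq^2\bar x_j=0$, take a map to $P_{r_j}$ realizing $x_j$. For each $x_j$ with $\Sq^2\bar x_j=\bar z_a$, take a map to $C_{r_j}$ realizing both $x_j$ and $z_a$. Adjust these by Lemma \ref{lem:top}(2), so that $g\phi=0$ if $\omega(b_j)=0$, and $g\phi=\tilde\eta_{r_j}$ otherwise.
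\item For each of the $l-c_1-c_2$ classes $z_a$ not used in (iv), take a map to $S^5$ realizing it. Here $g\phi=0$, since $\phi$ is zero on $H_5$.
\end{enumerate}
The maps in (ii)--(v) exist by Lemma \ref{lem:realize}. The wedge of all the targets is $W$. By the definition of a basis, the maps together induce an isomorphism $\widetilde H_*(Y)\to\widetilde H_*(W)$: degree $2$ is covered by (i), degree $3$ by (ii) and (iv), degree $4$ by (ii) and (iii), and degree $5$ by (iv) and (v). By Lemma \ref{lem:basis}(2), at most one composite $g\phi$ is nonzero. So Lemma \ref{lem:sum} applies with $K=N$, and it remains to identify the cases.

If $M$ is spin, then $\omega=0$, every $g\phi$ is zero, and $\Sigma M\simeq W\vee S^6$.

If $M$ is non-spin, then by \eqref{eq:spin} and \eqref{eq:H4}, $\omega$ is nonzero on exactly one of the $u_a$ and $b_j$. Also, by \eqref{eq:H4}, $\im(\beta_r)$ is spanned by the $\bar b_j$ with $r_j\leq r$. If the exceptional class is some $u_a$, then $\Sq^2$ vanishes on every $\im(\beta_r)$, and the top cell is attached to one $S^4$ by $\eta$. This is case 2(a). If it is $b_{j_1}$, then $r_{j_1}$ is the least $r$ such that $\Sq^2$ is nonzero on $\im(\beta_r)$. The top cell is attached by $\tilde\eta_{r_{j_1}}$ to $P^4(2^{r_{j_1}})$ if $j_1>c_2$, and to $C^5_{r_{j_1}}$ if $j_1\leq c_2$. This is case 2(b).
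\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
The absence of $3$-torsion was used only in (i). For each summand $\Z/3^s$ of $H_1(M)$, use instead the restriction to $\Sigma Y$ of the map $\Sigma^2M\to P^4(3^s)$ given by Lemma \ref{lem:lens}(2). Its composite with $\Sigma\phi$ is zero. Suspend all the other maps, and apply Lemma \ref{lem:sum} with $K=Y$.
\end{proof}

\begin{remark}
The proof in \cite{LZ} splits off $P^3(H)$ using the assertion that $\pi_5(P^3(k))=0$ for $k=p^s$, $p\geq5$ (Lemma 2.3(1) of the arXiv version). This group is in fact nonzero. To see this, put $B=K(\Z/k,1)$ and $P^n=P^n(k)$. By \cite{Holz}, $\Sigma B$ agrees with $P^3\vee P^5\vee P^7$ through dimension $7$, so the Hilton--Milnor theorem gives $\pi_5(\Sigma B)\cong\pi_5(P^3)\oplus\Z/k$. On the other hand, the Hopf fibration gives $\pi_5(\Sigma B)\cong\pi_5(\Sigma B\wedge B)$ (cf.\ \cite{MW}). The latter group contains
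\[\pi_5(P^2\wedge P^5)\oplus\pi_5(P^4\wedge P^3)\cong(\Z/k)^2.\]
Our proof is unaffected, because the maps in (i) extend over the top cell by construction.
\end{remark}

\end{document}
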